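\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\fB}{\mathsf B}
\newcommand{\fC}{\mathsf C}
\newcommand{\Ban}{\mathsf{Ban}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\wotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator*{\colim}{colim}
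\DeclareMathOperator{\Hom}{Hom}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title{Analytification, geometric series and homotopy epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ben-Bassat and Mukherjee that, over any Banach ring, the Tate, overconvergent, Stein and formal analytifications of a polynomial algebra are homotopy epimorphisms, as are the restriction maps between them. Earlier proofs estimate the coefficients of a quotient by $y-z$, separately for each kind of ring. We instead factor multiplication by $y-z$ as multiplication by $y$ followed by an operator $1-N$, which the geometric series inverts. This identifies the Koszul complex of the diagonal with that of a coordinate axis, which is visibly split. The flatness and tensor product formulae that we need are proved directly, without the theory of nuclear and metrizable modules.
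\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The setting of this article is analytic geometry over a Banach ring $R$, viewed as algebraic geometry relative to the category $\Ind(\Ban_R)$; see \cite{BK17,BKK}. Restriction of analytic functions to an open subset is usually not flat in this category. The role of open immersions is played instead by \emph{homotopy epimorphisms}, the algebra maps $A\to B$ for which $B\wotimes^{\LL}_A B\to B$ is an isomorphism. The basic examples come from a theorem of Ben-Bassat and Mukherjee \cite[Theorem~5.8]{BM}. It says that the natural maps between polynomial, Tate, dagger, open polydisc and formal power series algebras are homotopy epimorphisms. Our purpose is to give a simpler proof of this theorem, for all Banach rings and all radii.

By an argument of Taylor \cite{Taylor}, the issue is the exactness of the \emph{diagonal sequence}
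\begin{equation}\label{eq:diagonal}
0\longrightarrow C\wotimes C\xrightarrow{\ y-z\ }C\wotimes C\xrightarrow{\ \mu\ }C\longrightarrow 0 .
\end{equation}
Here $C$ is a ring of series in one variable $x$, with multiplication $\mu$, and $y=x\otimes1$, $z=1\otimes x$. In \cite{BM} exactness is the subject of five lemmas, one for each kind of ring, which rest on bounds for the coefficients of $(f(y,z)-f(z,z))/(y-z)$. For open discs and formal series, that proof also uses the theory of nuclear and metrizable modules from \cite{BK23}. The later accounts \cite{BKK,Yamada} quote these results, and \cite{BCV} adapts the method to tempered series. Explicit division is also the method used for the Monsky--Washnitzer algebra in \cite{CCMT}, and over $\C$ in \cite[Lecture~V]{CS}.

The article proceeds as follows. Section~\ref{sec:prelim} collects the general facts on ind-Banach modules that we use. In Section~\ref{sec:analytic} we define the analytic rings and show that they are flat and are tensor products of rings in one variable. These two properties are known \cite{BK23}; see also \cite{Collauto} for K\"othe spaces over Banach rings. We obtain both at once from the classical diagonal argument for bounded sets in a K\"othe echelon space.

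The main point comes next. Let $N$ be the operator which replaces one factor $y$ of a monomial by $z$, and kills the monomials without such a factor. As operators on $C\wotimes C$,
\[
y-z=(1-N)\circ y .
\]
If $1-N$ is invertible, then \eqref{eq:diagonal} is isomorphic to the split sequence of the axis $y=0$. Now $N$ has norm at most $\sigma/\rho$ on a bidisc with radii $\rho$ in $y$ and $\sigma$ in $z$. For dagger and Stein algebras it therefore suffices to use bidiscs with $\sigma<\rho$. In the other cases the geometric series is finite, or converges by the ultrametric inequality. No radius is lost, so the inverse passes to limits and colimits alike. Choosing a polyradius so that a geometric series converges is a device from the Banach algebra proof of Weierstrass division \cite{GR}; see \cite{LMR} for abstract versions. Our contribution is to use it to trivialize the whole diagonal sequence, for all of these rings at once.

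Section~\ref{sec:hepi} deduces the theorem by Taylor's argument, as in \cite[Theorem~5.3]{BM}, and records the consequence for derived quotients. No result of \cite{BM} is used in the proofs. Numbered references to that article are to its arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ind-Banach modules}

Let $R$ be a commutative unital ring, complete for a norm satisfying $\abs{ab}\le c\abs a\abs b$ for some constant $c$. Let $\fB$ be the category $\Ban_R$ of Banach $R$-modules and bounded maps. If $R$ is non-archimedean, we also allow $\fB$ to be the category $\Ban_R^{na}$ of non-archimedean Banach modules. We treat both choices together, writing $\wotimes$ for the completed projective tensor product of $\fB$, and we put $\fC=\Ind(\fB)$.

We use the following standard facts; see \cite[Section~2.1]{Schneiders} and \cite[Section~3]{BK23}. The category $\fC$ is closed symmetric monoidal and quasi-abelian, with enough projectives and exact filtered colimits. It is a full subcategory of the presheaves on $\fB$, closed under limits and filtered colimits. Thus a morphism is an isomorphism if $\Hom(E,-)$ makes it bijective for every $E\in\fB$. Modules over a commutative monoid $A$ in $\fC$ form a quasi-abelian category with enough projectives, in which strict exactness is tested in $\fC$.

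An object $F$ is \emph{flat} if $F\wotimes-$ preserves strict short exact sequences. Tensor products and filtered colimits of flat objects are flat. A morphism $A\to B$ of commutative monoids is a \emph{homotopy epimorphism} if multiplication $B\wotimes_A^{\LL}B\to B$ is an isomorphism in the derived category.

\subsection{Weighted modules}

A \emph{weight} is a function $w\colon\N^n\to[0,\infty)$. Let $\ell(w)\in\fB$ be the separated completion of the module of polynomials $\sum a_\alpha x^\alpha$ in $x=(x_1,\dots,x_n)$ for the seminorm
\[
\sum_\alpha\abs{a_\alpha}w(\alpha)\quad\text{if }\fB=\Ban_R,
\qquad
\max_\alpha\abs{a_\alpha}w(\alpha)\quad\text{if }\fB=\Ban_R^{na}.
\]
Its elements are power series supported where $w>0$. A bounded map $\ell(w)\to E$ is the same as a family $(e_\alpha)$ in $E$ with $\norm{e_\alpha}\le c\,w(\alpha)$ for some $c$. Bounded bilinear maps have the analogous description, so
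\begin{equation}\label{eq:tensor}
\ell(v)\wotimes\ell(w)\cong\ell(v\boxtimes w),
\qquad (v\boxtimes w)(\alpha,\beta)=v(\alpha)w(\beta).
\end{equation}
Likewise, $\ell(w)\wotimes E$ is the corresponding module of series with coefficients in $E$. Hence $\ell(w)\wotimes-$ preserves strict short exact sequences in $\fB$, as one checks coefficient by coefficient. Every strict short exact sequence in $\fC$ is a filtered colimit of such sequences, so $\ell(w)$ is flat in $\fC$.

We call an object of $\fC$ \emph{weighted} if it is a filtered colimit of modules $\ell(w)$ along inclusions of power series. Weighted objects are flat, and they are closed under $\wotimes$ by \eqref{eq:tensor}. A morphism between weighted objects is determined by its values on monomials, because polynomials are dense in each $\ell(w)$ and the transition maps are injective.

\section{Analytic rings and splitting of diagonal sequences}\label{sec:analytic}

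\subsection{Polydisc algebras and their tensor products}

Inequalities between polyradii are meant in every coordinate. For $\rho\in(0,\infty)^n$, let $P_\rho$ be the Banach algebra $\ell(\alpha\mapsto\rho^\alpha)$. Let $\chi_m$ be the indicator function of $\{0,\dots,m\}^n$.

\begin{definition}\label{def:analytic}
The \emph{analytic rings} in $x=(x_1,\dots,x_n)$ are the following commutative monoids in $\fC$:
\begin{enumerate}
\item the polynomial ring $R[x]=\colim_m\ell(\chi_m)$;
\item the formal power series ring $R[[x]]=\lim_m\ell(\chi_m)=\lim_m R[x]/(x_1,\dots,x_n)^m$;
\item the dagger algebra $R\{x/r\}^\dagger=\colim_{\rho>r}P_\rho$, for $r\in[0,\infty)^n$;
\item the Stein algebra $\OO_R(D^n_r)=\lim_{\rho<r}P_\rho$, for $r\in(0,\infty]^n$;
\item when $\fB=\Ban_R^{na}$, the Tate algebra $R\langle x/r\rangle=P_r$, for $r\in(0,\infty)^n$.
\end{enumerate}
\end{definition}

These are the rings of \cite[Section~4]{BM}. In (3) and (4) it does not matter whether the norms are sums or maxima, since for $\rho<\rho'$ the sum norm at $\rho$ is bounded by a multiple of the maximum norm at $\rho'$.

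\begin{lemma}\label{lem:product}
Every analytic ring $C_n$ in $n$ variables is weighted, and hence flat. There is an algebra isomorphism $C^{(1)}\wotimes\cdots\wotimes C^{(n)}\cong C_n$ which is the identity on monomials. Here $C^{(i)}$ is the ring of the same kind in the variable $x_i$, with radius $r_i$ in cases \textup{(3)--(5)}.
\end{lemma}

\begin{proof}
It suffices to give an isomorphism of weighted objects which is the identity on monomials, as multiplicativity can be checked on monomials. In cases (1), (3) and (5) this is \eqref{eq:tensor}, because $\wotimes$ commutes with colimits.

In cases (2) and (4) we have $C_n=\lim_{m\ge0}\ell(w_m)$, where $w_m=\chi_m$, or $w_m(\alpha)=\rho_m^\alpha$ with $\rho_m$ strictly increasing to $r$. In both cases $w_m=w_{m,1}\boxtimes\cdots\boxtimes w_{m,n}$, each $w_{m,i}$ is non-decreasing in $m$, and
\begin{equation}\label{eq:summable}
\sum_{\alpha\,:\,w_m(\alpha)>0}\frac{w_m(\alpha)}{w_{m+1}(\alpha)}<\infty .
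\end{equation}
Let $U_i$ be the set of weights $u\colon\N\to(0,\infty)$ for which $w_{m,i}/u$ is bounded for every $m$. It contains $k\mapsto k!$ and is closed under pointwise minima, so the modules $\ell(u)$, $u\in U_i$, form a filtered system. We claim that the natural map
\begin{equation}\label{eq:comparison}
\colim_{u_1\in U_1,\dots,u_n\in U_n}\ell(u_1\boxtimes\cdots\boxtimes u_n)\longrightarrow C_n
\end{equation}
is an isomorphism. The lemma follows from this claim, its case $n=1$, and \eqref{eq:tensor}.

Let $E\in\fB$. A map $f$ from $E$ to either side of \eqref{eq:comparison} is determined by its coefficients $f_\alpha\colon E\to R$. So we need only show that every $f\colon E\to C_n$ factors through the left side. For each $m$, the numbers $\norm{f_\alpha}w_{m+1}(\alpha)$ are bounded by the norm of $E\to\ell(w_{m+1})$. By \eqref{eq:summable}, the sum $K_m=\sum_\alpha\norm{f_\alpha}w_m(\alpha)$ is finite. Put
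\[
c_m=\frac{2^{-m}}{1+K_m},\qquad u_i(k)=\max_{m\le k}c_m\,w_{m,i}(k).
\]
Then $u_i\in U_i$, since $w_{k,i}(k)>0$ and $w_{m,i}(k)\le u_i(k)/c_m$ for $k\ge m$. Given $\alpha$, let $m_i$ attain the maximum defining $u_i(\alpha_i)$, and let $m=\max_i m_i$. As all $c_j\le1$, the weight $u=u_1\boxtimes\cdots\boxtimes u_n$ satisfies $u(\alpha)\le c_mw_m(\alpha)$. Therefore
\[
\sum_\alpha\norm{f_\alpha}u(\alpha)\le\sum_m c_mK_m\le2,
\]
and $f$ comes from a bounded map $E\to\ell(u)$.
\end{proof}

\subsection{The diagonal sequence}

Let $C$ be an analytic ring in one variable $x$. The map
\[
R\oplus C\longrightarrow C,\qquad (a,g)\longmapsto a+xg,
\]
is an isomorphism. Indeed, this is clear for each $P_\rho$, and so holds in cases (3)--(5). It also holds for $R[x]$ and $R[[x]]$, which are the coproduct and the product of copies of $R$ indexed by the monomials. Write the inverse as $(\varepsilon,S)$, so that $\varepsilon(f)=f(0)$ and $Sf=(f-f(0))/x$. Define
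\[
N=S\otimes x\colon C\wotimes C\longrightarrow C\wotimes C,
\]
where $x$ stands for multiplication by $x$. This map is linear for the action of $C$ on the right factor. On monomials it is given by
\begin{equation}\label{eq:N}
N(z^j)=0,\qquad N(y^iz^j)=y^{i-1}z^{j+1}\quad(i\ge1).
\end{equation}

\begin{lemma}\label{lem:invertible}
The endomorphism $1-N$ of $C\wotimes C$ is invertible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:product}, $C\wotimes C$ is the ring of the same kind in $y,z$. We write it as a limit or colimit of Banach modules on which \eqref{eq:N} defines compatible bounded operators. These induce $N$, since they give the same values on monomials. It is then enough to see that $\sum_{k\ge0}N^k$ inverts $1-N$ on each Banach module.

\emph{Polynomials and formal series.} Use the modules of polynomials of total degree less than $m$, respectively the quotients $R[y,z]/(y,z)^m$. The operator $N$ preserves total degree and lowers the degree in $y$, so $N^m=0$ on these modules.

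\emph{Dagger and Stein algebras.} Use the modules $P_{(\rho,\sigma)}$ with $r<\sigma<\rho$, respectively $\sigma<\rho<r$. These pairs are cofinal: in the first case we may decrease $\sigma$, and in the second we may increase $\rho$. By \eqref{eq:N}, $\norm N\le\sigma/\rho<1$ on $P_{(\rho,\sigma)}$, so the series converges in operator norm.

\emph{Tate algebras.} On $P_{(r,r)}$ we have $\norm N\le1$, and every polynomial is killed by a power of $N$. By density, $N^kf\to0$ for all $f$. Since the norm is ultrametric, $\sum_kN^kf$ converges and has norm at most $\norm f$.
\end{proof}

\begin{proposition}\label{prop:split}
The diagonal sequence \eqref{eq:diagonal} is split exact as a sequence of right $C$-modules.
\end{proposition}

\begin{proof}
Consider the diagram of right $C$-modules
\[
\begin{tikzcd}[column sep=large]
0\arrow[r] & C\wotimes C\arrow[r,"y"]\arrow[d,equal] & C\wotimes C\arrow[r,"\varepsilon\otimes1"]\arrow[d,"1-N"] & C\arrow[r]\arrow[d,equal] & 0\\
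0\arrow[r] & C\wotimes C\arrow[r,"y-z"] & C\wotimes C\arrow[r,"\mu"] & C\arrow[r] & 0.
\end{tikzcd}
\]
The left square commutes because $N\circ y=(S\circ x)\otimes x=z$. The right square commutes because $\mu\circ N=\mu\circ((x\circ S)\otimes1)$ and $f-xSf=\varepsilon(f)$. The top row is the split sequence $0\to C\xrightarrow{x}C\xrightarrow{\varepsilon}R\to0$ tensored with $C$. By Lemma~\ref{lem:invertible}, the two rows are isomorphic.
\end{proof}

\begin{remark}
With equal radii, the ultrametric inequality cannot be dropped. Take $R=\Z$ or $\C$ with the usual absolute value, $\fB=\Ban_R$, and radii $1$. The identity $(1-N)\sum_{i=0}^ky^iz^{k-i}=y^k$ shows that $1-N$ has no bounded inverse for the sum norm; compare \cite[Remark~4.10]{BM}.

The maximum norm does not help over these rings. The polynomial
\[
g_k=\sum_{i=0}^{2k}\min(i,2k-i)\,y^iz^{2k-i}\qquad(k\ge1)
\]
has maximum norm $k$, whereas $(y-z)g_k$ has maximum norm $1$. So \cite[Lemma~4.9]{BM}, which is stated for this norm over every Banach ring and is used there for dagger and Stein algebras, needs a non-archimedean hypothesis. Our argument avoids that lemma, and the theorem itself is unaffected.
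\end{remark}

\section{The analytification maps are homotopy epimorphisms}\label{sec:hepi}

\begin{theorem}\label{thm:main}
Let $A=A_1\wotimes\cdots\wotimes A_n$ and $B=B_1\wotimes\cdots\wotimes B_n$, where $A_i$ and $B_i$ are analytic rings in the variable $x_i$, of arbitrary kinds and radii. Then every morphism $f\colon A\to B$ of commutative monoids with $f(x_i)=x_i$ for all $i$ is a homotopy epimorphism.
\end{theorem}

\begin{proof}
Let $K(A)$ be the Koszul complex of $A\wotimes A$ on the elements $x_i\otimes1-1\otimes x_i$. It is the tensor product of the $n$ complexes $A_i\wotimes A_i\xrightarrow{y-z}A_i\wotimes A_i$. By Proposition~\ref{prop:split}, the bimodule map $\mu\colon K(A)\to A$ is a chain homotopy equivalence of right $A$-modules. The same holds for $B$.

It follows that $K(A)\wotimes_AB\to B$ is a chain homotopy equivalence in $\fC$, and hence a strict resolution of the left $A$-module $B$. Its terms are finite sums of copies of $A\wotimes B$, which is acyclic for $B\wotimes_A-$. Indeed, $A$ and $B$ are flat by Lemma~\ref{lem:product}. So if $Q_\bullet\to B$ is a projective resolution in $\fC$, then $A\wotimes Q_\bullet$ is a projective resolution of the $A$-module $A\wotimes B$, and $B\wotimes Q_\bullet$ resolves $B\wotimes B$. Consequently
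\[
B\wotimes_A^{\LL}B\cong B\wotimes_AK(A)\wotimes_AB\cong K(B),
\]
where the last step uses $f(x_i)=x_i$. Under this identification the multiplication map to $B$ is $\mu\colon K(B)\to B$, which is a chain homotopy equivalence.
\end{proof}

Theorem~\ref{thm:main} covers the hybrid rings of \cite[Remark~5.9]{BM}. In particular, it gives all of \cite[Theorem~5.8]{BM}:

\begin{corollary}\label{cor:main}
Let $R$ be any Banach ring and $x=(x_1,\dots,x_n)$. The following natural maps and their composites are homotopy epimorphisms in $\Ind(\Ban_R)$, and also in $\Ind(\Ban_R^{na})$ if $R$ is non-archimedean:
\begin{align*}
&R[x]\to R\{x/r\}^\dagger\to R[[x]] && (0\le r<\infty),\\
&R[x]\to\OO_R(D_r^n)\to R[[x]] && (0<r\le\infty),\\
&\OO_R(D_p^n)\to R\{x/r\}^\dagger\to R\{x/t\}^\dagger && (0\le t<r<p\le\infty),\\
&R\{x/r\}^\dagger\to\OO_R(D_p^n)\to\OO_R(D_u^n) && (0<u<p<r<\infty).
\end{align*}
If $R$ is non-archimedean, then the maps
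\[
R[x]\to R\langle x/r\rangle\to R\langle x/\rho\rangle\to R[[x]]\qquad(0<\rho<r<\infty)
\]
are homotopy epimorphisms in $\Ind(\Ban_R^{na})$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:product}, each of these rings is a tensor product of analytic rings in one variable. Each map fixes the coordinates, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Derived quotients}

The passage from affine space to its closed subschemes is formal, and we recall it from \cite[Section~5.1]{BM}. For elements $a_1,\dots,a_k$ of $A$, the derived quotient is the simplicial commutative algebra $A\sslash(a_1,\dots,a_k)=A\wotimes^{\LL}_{R[t_1,\dots,t_k]}R$, formed using $t_j\mapsto a_j$ and $t_j\mapsto0$.

\begin{corollary}
For $f\colon A\to B$ as in Theorem~\ref{thm:main}, the induced map
\[
A'=A\sslash(a_1,\dots,a_k)\longrightarrow B'=B\sslash(f(a_1),\dots,f(a_k))
\]
is a homotopy epimorphism.
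\end{corollary}

\begin{proof}
We have $B'\cong A'\wotimes_A^{\LL}B$. Hence the multiplication map $B'\wotimes_{A'}^{\LL}B'\to B'$ is obtained by applying $A'\wotimes_A^{\LL}-$ to the isomorphism $B\wotimes_A^{\LL}B\to B$.
\end{proof}

\end{document}
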